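\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathcal{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Haag duality for abelian quantum double models\\ from Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fiedler and Naaijkens that cone algebras
satisfy Haag duality in the vacuum representation of Kitaev's quantum double model
for a finite abelian group. We show that the commutant of the observables inside
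the cone commutes with the commutant of those outside, by expanding both products
in the basis of charge configurations and comparing the two sums term by term.
Nothing from the theory of von Neumann algebras is needed beyond the definition
of a commutant.

As an application we determine all sets of edges for which Haag duality holds.
For a non-trivial group, the set and its complement must each have at most one
infinite connected component, both in the lattice and in the dual lattice.
\end{abstract}

\section{Introduction}
Kitaev's quantum double model~\cite{Kitaev} is a basic example of a
two-dimensional spin system with anyonic excitations. On the infinite plane its
anyons can be described as superselection sectors in the sense of Doplicher, Haag
and Roberts~\cite{DHR,Na11}. This description makes use of \emph{Haag duality}:
if $\Lambda$ is a cone and $\pi_0$ is the vacuum representation, then
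\begin{equation}\label{eq:hd}
  \pi_0(\alg{A}(\Lambda^c))' = \pi_0(\alg{A}(\Lambda))''.
\end{equation}
Here $\alg{A}(\Lambda)$ is the algebra of observables localised in $\Lambda$ and
the prime denotes the commutant. Locality gives the inclusion $\supset$, so the
problem is to prove the opposite one.

Equation~\eqref{eq:hd} was proved for the toric code by Naaijkens~\cite{Na12} and
for all finite abelian groups by Fiedler and Naaijkens~\cite{FN}. Both proofs
restrict the algebras to a cyclic subspace and verify the density criterion of
Rieffel and van Daele~\cite{RvD} by a case analysis of products of string or
ribbon operators. The method has been adapted to the colour code~\cite{CJT}.
More general results are now available, which also cover non-abelian models.
Ogata, P\'erez-Garc\'ia and Ruiz-de-Alarc\'on~\cite{OPR} combine the same
criterion with tensor network techniques. Naaijkens, Penneys and
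Wallick~\cite{NPW} apply Tomita--Takesaki theory to boundary algebras. Liu and
van Luijk~\cite{LvL} characterise Haag duality by the decay of a conditional
mutual information, using a duality formula for conditional entropy and
approximate Petz recovery, and Kato and Ogata~\cite{KO} derive it from the
entanglement bootstrap axioms. Haag duality is also equivalent to the uniqueness
of purifications~\cite{LSW}.

Here we show that for abelian groups no such criterion is needed.
Equation~\eqref{eq:hd} says that every $X$ commuting with the observables outside
$\Lambda$ commutes with every $Y$ commuting with the observables inside. It is
enough to check that $XY$ and $YX$ have the same vacuum expectation value. The
Hilbert space has an orthonormal basis labelled by charge configurations $q$, and
we insert this basis between the two operators. A configuration can contribute
only if it can be created from inside $\Lambda$ and also from outside. In that
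case a one-line calculation shows that its contribution to $XY$ equals the
contribution of $-q$ to $YX$. Summing over $q$ finishes the proof.

Several ingredients are taken from earlier work. That excitations which cannot be
detected from outside a cone can be created from inside, and that those on the
boundary can be created from either side, is central to~\cite{Na12,FN}. Our
Lemma~\ref{lem:clean} is a form of this fact, and is also related to the cleaning
lemma of Bravyi and Terhal~\cite{BT}. Showing that two commutants commute by
comparing Fourier coefficients is the classical argument for the left and right
regular representations of a discrete group, which goes back to Murray and von
Neumann~\cite{MvN}. Our contribution is the observation that this argument can be
run directly on the vacuum Hilbert space, although the vacuum is neither cyclic
nor tracial for the cone algebra. It then applies to every region for which
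\eqref{eq:hd} is true.

The paper is organised as follows. Section~\ref{sec:model} fixes the notation and
Section~\ref{sec:ground} describes the basis of charge configurations. In
Section~\ref{sec:haag} we check that cones have the one connectivity property
that we need, and prove Haag duality. Section~\ref{sec:converse} shows that this
property is also necessary. We close with a remark on other models.

\section{The quantum double model}\label{sec:model}
Let $G$ be a finite abelian group and $\widehat G$ its group of characters, both
written additively. Let $\Gamma$ be the set of edges of the square lattice
$\mathbb Z^2$, oriented to the right or upwards. Each edge is crossed by a dual
edge, which points from the face on its right to the face on its left. We use the
same label for an edge and its dual edge.

Every edge carries a Hilbert space with orthonormal basis $\ket{g}$, $g\in G$. For
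$\Sigma\subset\Gamma$ we write $\Sigma^c=\Gamma\setminus\Sigma$, and
$\alg{A}(\Sigma)$ for the $C^*$-algebra generated by the operators acting on
finitely many edges of $\Sigma$. The quasi-local algebra is
$\alg{A}=\alg{A}(\Gamma)$.

A \emph{chain} is a finitely supported function on $\Gamma$. For a $G$-valued
chain $a$ and a $\widehat G$-valued chain $b$, define local unitaries by their
action on product basis vectors,
\[
  L^a\ket{k}=\ket{k+a},\qquad Z^b\ket{k}=b(k)\ket{k},\qquad\text{where }
  b(k)=\prod_e b_e(k_e).
\]
They satisfy $Z^bL^a=b(a)L^aZ^b$. The operators $W=zL^aZ^b$ with $|z|=1$ are called
\emph{Weyl operators}. Those with $a$ and $b$ supported in $\Sigma$ form a group
$\mc W(\Sigma)$, whose linear span is dense in $\alg{A}(\Sigma)$.

We regard $b$ as a chain on the lattice and $a$ as a chain on the dual lattice.
The boundary $\partial b$ assigns to a vertex the sum of $b$ over the incoming
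edges minus the sum over the outgoing edges. The boundary $\partial^*a$ is the
function on faces defined in the same way with dual edges. The \emph{charge
configuration} of $W=zL^aZ^b$ is
\[
  q(W)=(\partial b,\partial^*a).
\]
Clearly $q(WW')=q(W)+q(W')$ and $q(W^*)=-q(W)$.

For a vertex $v$ and $g\in G$, the star operator $A_v^g$ is $L^a$, where $a$ equals
$g$ on the edges ending at $v$, equals $-g$ on those starting at $v$, and vanishes
elsewhere. For a face $f$ and $\chi\in\widehat G$, the plaquette operator $B_f^\chi$
is $Z^b$, where $b$ is the counterclockwise loop around $f$ with coefficient $\chi$.
For $W=zL^aZ^b$ the commutation relation above gives
\begin{equation}\label{eq:comm}
  A_v^g\,W=\overline{(\partial b)_v(g)}\;W A_v^g,\qquad
  B_f^\chi\,W=\chi\big((\partial^*a)_f\big)\,W B_f^\chi .
\end{equation}
The Hamiltonian is formally $-\sum_vA_v-\sum_fB_f$, with the projections
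$A_v=|G|^{-1}\sum_gA_v^g$ and $B_f=|G|^{-1}\sum_\chi B_f^\chi$.

\section{Excitations of the ground state}\label{sec:ground}
The \emph{vacuum} $\omega_0$ is the state with $\omega_0(A_v)=\omega_0(B_f)=1$ for
all $v$ and $f$. It is the translation invariant ground state of the
model~\cite{AFH,FN}, but we use only these equations. Let $(\pi_0,\mc H_0,\Omega)$
be its GNS triple. We omit $\pi_0$ from the notation, and put
$\omega_0(X)=\ip{\Omega}{X\Omega}$ for every bounded operator $X$ on $\mc H_0$.
Inner products are linear in the second variable. Since $A_v^gA_v=A_v$ and
$B_f^\chi B_f=B_f$, we have
\begin{equation}\label{eq:stab}
  A_v^g\Omega=B_f^\chi\Omega=\Omega .
\end{equation}
The following standard fact is all we need to know about $\mc H_0$.

\begin{lemma}\label{lem:basis}
Let $W$ and $W'$ be Weyl operators. The unit vectors $W\Omega$ and $W'\Omega$ agree
up to a phase if $q(W)=q(W')$, and are orthogonal otherwise. If $P_q$ denotes the
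projection onto $\mathbb CW\Omega$ for $q=q(W)$, then $\sum_qP_q=I$, where the sum
runs over the group of all charge configurations.
\end{lemma}
\begin{proof}
By~\eqref{eq:comm} and~\eqref{eq:stab}, $W\Omega$ is a joint eigenvector of the
unitaries $A_v^g$ and $B_f^\chi$, and the eigenvalues determine $q(W)$. This gives
the orthogonality.

If $q(W)=q(W')$, then $W^*W'=zL^aZ^b$ with $\partial b=0$ and $\partial^*a=0$. The
plane has trivial first homology, so $b$ is a finite sum of loops around faces.
In other words, $Z^b$ is a product of plaquette operators. In the same way, $L^a$
is a product of star operators. Hence $W^*W'\Omega=z\Omega$.

Finally, the vectors $W\Omega$ span a dense subspace because $\Omega$ is cyclic.
\end{proof}

\section{Haag duality}\label{sec:haag}
We first isolate the property of cones that enters the proof.
Section~\ref{sec:proof} uses only Definition~\ref{def:conn} and can be read
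directly after it.

\subsection{Cones}
A set $\Sigma\subset\Gamma$ defines two graphs. Its \emph{direct graph} consists of
all vertices of the lattice and the edges in $\Sigma$. Its \emph{dual graph}
consists of all faces and the dual edges crossing $\Sigma$. Isolated points count
as connected components.

\begin{definition}\label{def:conn}
A set $\Sigma\subset\Gamma$ is \emph{essentially connected} if each of its two
graphs has at most one infinite component.
\end{definition}

In~\cite{FN} cones are defined by axioms on ribbons, with sectors of the plane as
the motivating examples. We cover both, and begin by recalling the terminology.
A \emph{site} is a pair $s=(v,f)$ of a face $f$ and one of its corners $v$. Going
counterclockwise around $f$, one reaches $v$ along an edge $e_-(s)$ and leaves it
along an edge $e_+(s)$. Exactly two \emph{triangles} start at $s$, and both use the
edge $e=e_+(s)$. The direct one moves $v$ along $e$, and the dual one moves $f$
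across $e$.\footnote{This is the convention of~\cite[Section 2]{FN}, where the
initial site, the final site and the edge are listed clockwise for a direct
triangle and counterclockwise for a dual one.} Either ends at a site $s'$ with
$e_-(s')=e$. A \emph{ribbon} is a sequence of consecutive non-overlapping triangles.
If all its edges lie in $\Sigma$, it joins the vertices of its two end sites in the
direct graph of $\Sigma$, and their faces in the dual graph.

Given $\Lambda\subset\Gamma$, we call a site $s$ \emph{mixed} if exactly one of the
edges $e_\pm(s)$ lies in $\Lambda$.

\begin{definition}\label{def:cone}
We call $\Lambda\subset\Gamma$ a \emph{cone} if one of the following holds.
\begin{enumerate}[(a)]
\item For each $\Sigma\in\{\Lambda,\Lambda^c\}$ and all mixed sites $s\neq s'$, there
  is a ribbon from $s$ to $s'$ whose triangles, except possibly the first and the
  last, use edges of $\Sigma$.
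\item $\Lambda$ is the set of edges meeting a closed sector $K\subset\mathbb R^2$
  with opening angle in $(0,2\pi)$.
\end{enumerate}
\end{definition}

Every cone in the sense of~\cite[Section 4.1]{FN} satisfies (a). Indeed, mixed
sites are boundary sites as defined there, so the third axiom of that paper gives
(a) for $\Sigma=\Lambda$ and the fourth gives it for $\Sigma=\Lambda^c$. We list (b)
separately because a thin sector can have isolated edges near its apex, and then
(a) fails.

\begin{lemma}\label{lem:cone}
If $\Lambda$ is a cone, then $\Lambda$ and $\Lambda^c$ are essentially connected.
\end{lemma}
\begin{proof}
Fix $\Sigma\in\{\Lambda,\Lambda^c\}$ and one of its two graphs. By a \emph{node} we
mean a vertex or (the centre of) a face, according to the graph chosen. Each node
has four edges of $\Gamma$ attached to it.

(a) We may assume $\Sigma\neq\Gamma$. Then every infinite component contains a node
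with edges in both $\Sigma$ and $\Sigma^c$, so it suffices to join two distinct such
nodes $x$ and $x'$. The four sites at a node are cyclically ordered, with $e_+$ of
each equal to $e_-$ of the next. Hence there is a mixed site $s$ at $x$ with
$e_+(s)\in\Sigma$, and a mixed site $s'$ at $x'$ with $e_-(s')\in\Sigma$. These are
the first and last edges of the ribbon from $s$ to $s'$ given by (a). The whole
ribbon therefore lies in $\Sigma$, and it joins $x$ to $x'$.

(b) Let $D$ be the set of points at distance more than $2$ from $\partial K$ that lie
inside $K$ if $\Sigma=\Lambda$, and outside $K$ if $\Sigma=\Lambda^c$. The set $D$ is
path connected, and a face meeting $D$ has all its edges in $\Sigma$. So all nodes
in $D$ lie in one component. Since an infinite component is unbounded, it remains
to join to $D$ any non-isolated node $x\notin D$ far from the apex.

Within distance $10$ of such a node, $K$ coincides with a half-plane $\{\ell\geq0\}$,
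where $\ell(t_1,t_2)=\alpha t_1+\beta t_2+\gamma$. After a symmetry of the lattice
we have $0\leq\alpha\leq\beta$. An edge near $x$ belongs to $\Lambda$ exactly when the
maximum of $\ell$ on it is non-negative. Among the four edges of a node, this
maximum is largest for the top edge and smallest for the bottom edge. Thus a node
with an edge in $\Lambda$ has its top edge in $\Lambda$, and a node with an edge in
$\Lambda^c$ has its bottom edge in $\Lambda^c$. We can therefore walk from $x$ straight
up if $\Sigma=\Lambda$, or straight down if $\Sigma=\Lambda^c$, and after five steps
we are in $D$.
\end{proof}

\subsection{Proof of Haag duality}\label{sec:proof}
The next lemma says that an operator commuting with everything outside $\Sigma$ can
only produce charge configurations that can be created inside $\Sigma$.

\begin{lemma}\label{lem:clean}
Let $\Sigma$ be essentially connected and $X\in\alg{A}(\Sigma^c)'$. If $W$ is a Weyl
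operator with $\ip{W\Omega}{X\Omega}\neq0$, then $W\Omega=U\Omega$ for some
$U\in\mc W(\Sigma)$.
\end{lemma}
\begin{proof}
Write $W=zL^aZ^b$, and let $C$ be a finite component of the direct graph of $\Sigma$.
The unitary $S=\prod_{v\in C}A_v^g$ acts only on edges with exactly one end in $C$,
and these lie in $\Sigma^c$. So $SX\Omega=XS\Omega=X\Omega$. The vector $W\Omega$ is an
eigenvector of $S$ that is not orthogonal to $X\Omega$, so its eigenvalue is $1$. As
$g$ is arbitrary, \eqref{eq:comm} gives $\sum_{v\in C}(\partial b)_v=0$.

The sum of $\partial b$ over all vertices is zero, so its sum over the infinite
component, if there is one, is zero as well. Now join each vertex $v$ in the
support of $\partial b$ to a base point of its component, by a path in $\Sigma$
directed towards $v$ with coefficient $(\partial b)_v$. These paths add up to a chain
$b'$ supported in $\Sigma$ with $\partial b'=\partial b$.

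The same argument with plaquette operators and the dual graph gives a chain $a'$
supported in $\Sigma$ with $\partial^*a'=\partial^*a$. By Lemma~\ref{lem:basis} we can
take for $U$ a multiple of $L^{a'}Z^{b'}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:haag}
Let $G$ be a finite abelian group and suppose that $\Lambda$ and $\Lambda^c$ are
essentially connected. Then
\[
  \pi_0(\alg{A}(\Lambda^c))'=\pi_0(\alg{A}(\Lambda))''.
\]
In particular, this holds for every cone $\Lambda$.
\end{theorem}
\begin{proof}
By locality it suffices to show that every $X\in\alg{A}(\Lambda^c)'$ commutes with
every $Y\in\alg{A}(\Lambda)'$. We claim that for each charge configuration $q$,
\begin{equation}\label{eq:term}
  \omega_0(XP_qY)=\omega_0(YP_{-q}X).
\end{equation}
There is nothing to prove if both sides vanish. Exchanging $(\Lambda,X,Y,q)$ with
$(\Lambda^c,Y,X,-q)$ if necessary, we may assume that the left side is non-zero. It
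equals $\ip{X^*\Omega}{W\Omega}\ip{W\Omega}{Y\Omega}$ for a Weyl operator $W$ with
$q(W)=q$. Applying Lemma~\ref{lem:clean} to both factors, we find
$U\in\mc W(\Lambda)$ and $V\in\mc W(\Lambda^c)$ with
\[
  U\Omega=W\Omega=V\Omega .
\]
Multiplying by $U^*V^*=V^*U^*$ gives $V^*\Omega=U^*\Omega$, and this unit vector spans
the range of $P_{-q}$. Since $X$ commutes with $V$ and $Y$ commutes with $U^*$,
\[
  \omega_0(XP_qY)=\ip{\Omega}{XV\Omega}\ip{U\Omega}{Y\Omega}
  =\ip{V^*\Omega}{X\Omega}\ip{\Omega}{YU^*\Omega}=\omega_0(YP_{-q}X).
\]
This proves~\eqref{eq:term}. Summing over $q$ we obtain
\begin{equation}\label{eq:vac}
  \omega_0([X,Y])=0\qquad\text{for all }X\in\alg{A}(\Lambda^c)',\ Y\in\alg{A}(\Lambda)'.
\end{equation}

Now let $U_1,U_2\in\mc W(\Lambda)$ and $V_1,V_2\in\mc W(\Lambda^c)$. Then $U_1^*XU_2$ is
again in $\alg{A}(\Lambda^c)'$ and $V_1^*YV_2$ is again in $\alg{A}(\Lambda)'$, so
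by~\eqref{eq:vac}
\[
  \ip{U_1V_1\Omega}{[X,Y]\,U_2V_2\Omega}
  =\omega_0\big([U_1^*XU_2,\,V_1^*YV_2]\big)=0 .
\]
The vectors $U_iV_i\Omega$ span a dense subspace of $\mc H_0$, hence $[X,Y]=0$. The last
statement of the theorem follows from Lemma~\ref{lem:cone}.
\end{proof}

\section{Regions for which Haag duality fails}\label{sec:converse}
It is known that Haag duality fails in the toric code for a union of two separated
cones~\cite{Na13}, and for a cone together with a disjoint infinite
path~\cite{Liu}. The argument given for two cones in~\cite{LSW} carries over to
arbitrary regions. It shows that the hypothesis of Theorem~\ref{thm:haag} cannot be
weakened.

\begin{proposition}
Let $G$ be non-trivial. Then~\eqref{eq:hd} holds for a set $\Lambda\subset\Gamma$ if and
only if $\Lambda$ and $\Lambda^c$ are essentially connected.
\end{proposition}
\begin{proof}
One direction is Theorem~\ref{thm:haag}. For the other, note that taking commutants
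in~\eqref{eq:hd} exchanges $\Lambda$ and $\Lambda^c$. So we may assume that one of the
graphs of $\Lambda$ has two infinite components $C_1$ and $C_2$. We treat the direct
graph, the dual case being the same. Choose $v_i\in C_i$ and a non-trivial character
$\chi$. Put $\xi=Z^b\Omega$, where $b$ is a path from $v_1$ to $v_2$ with coefficient
$\chi$. This vector does not depend on the path.

If $B\in\alg{A}(\Lambda^c)$ is local, the path can be chosen to avoid the support of
$B$: follow $C_1$ out of a large box, go around the box, and return along $C_2$. Hence
$\|B\xi\|=\|B\Omega\|$. The map $B\Omega\mapsto B\xi$, extended by continuity and by zero on
the orthogonal complement, is then an operator $X\in\alg{A}(\Lambda^c)'$ with
$X\Omega=\xi$.

On the other hand, the boundary of a chain supported in $\Lambda$ sums to zero over
$C_1$, whereas $\partial b$ does not. By Lemma~\ref{lem:basis}, $\xi$ is orthogonal to
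$\alg{A}(\Lambda)\Omega$. So $X$ does not commute with the projection onto the closure of
$\alg{A}(\Lambda)\Omega$. This projection lies in $\alg{A}(\Lambda)'$, and therefore
$X\notin\alg{A}(\Lambda)''$.
\end{proof}

\section{Other models}
The proof of Theorem~\ref{thm:haag} uses the model only through
Lemma~\ref{lem:basis} and the conclusion of Lemma~\ref{lem:clean} for $\Lambda$ and
$\Lambda^c$. It therefore applies unchanged to any stabiliser state, in any dimension,
for which these two statements hold. For non-abelian $G$ the positions and types of
the charges no longer determine a vector up to a phase, so the argument does not
apply as it stands. For that case we refer to~\cite{KO,LvL,NPW,OPR}.

\end{document}
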